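\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[A short proof of the Onsager type theorem for Euler--Boussinesq]{A short proof of the Onsager type theorem for the\\ two-dimensional Euler--Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

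\begin{abstract}
We give a short proof of Koley's theorem that, for every $\gamma<1/3$, the Euler--Boussinesq system has weak solutions $(v,\theta)\in C^\gamma(\R\times\T^2)$ with compact support in time. Neither $v$ nor $\theta$ vanishes identically, so no $L^p$-norm of the temperature is conserved. We follow the Newton--Nash strategy of Giri and Radu, but use explicit Newton correctors which only adjust four fixed waves. The induction carries two estimates, and the one result quoted without proof is the Schauder estimate for the Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the Euler--Boussinesq system
\begin{equation}\label{EB}
\begin{cases}
\pa_t v+\div(v\otimes v)+\na p=\theta e_2,\\
\div v=0,\\
\pa_t\theta+\div(v\theta)=0
\end{cases}
\end{equation}
on $\R\times\T^2$, where $\T^2=\R^2/\Z^2$ and $e_2$ is the second coordinate vector. It governs an ideal fluid with velocity $v$ and pressure $p$, driven by the buoyancy of a transported temperature $\theta$. For smooth solutions, every norm $\|\theta(t)\|_{L^p}$ is constant in time.

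For $\theta\equiv0$ one recovers the Euler equations, for which Onsager \cite{Onsager} predicted that $1/3$ is the H\"older threshold for conservation of energy. Conservation above the threshold was proved by Constantin, E and Titi \cite{CET}. Below it, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS} led to Isett's non-conservative solutions in three dimensions \cite{Isett}; see also \cite{BDSV}. These constructions place waves of different directions in disjoint tubes, which cannot be done in the plane. Giri and Radu \cite{GR} settled the planar case by separating the waves in time, with the help of a Newton iteration.

For the system \eqref{EB}, Tao and Zhang \cite{TZ} found compactly supported solutions with small H\"older exponents. Miao, Nie and Ye \cite{MNY} showed that in three dimensions the threshold for conservation of $\|\theta(t)\|_{L^p}$ is again $1/3$. Koley \cite{Koley} then reached this exponent in two dimensions by extending the scheme of \cite{GR}. Our purpose is to give a much shorter proof of his result.

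We call a continuous pair $(v,\theta)$ a \emph{weak solution} of \eqref{EB} if $\div v(t,\cdot)=0$ in distributions for every $t$, and
\begin{equation}\label{weak}
\int_\R\int_{\T^2}\big(v\cdot\pa_t\varphi+v\otimes v:\na\varphi+\theta e_2\cdot\varphi\big)\,dx\,dt=0,\qquad
\int_\R\int_{\T^2}\theta\,\big(\pa_t\zeta+v\cdot\na\zeta\big)\,dx\,dt=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\R\times\T^2;\R^2)$ and all $\zeta\in C_c^\infty(\R\times\T^2)$.

\begin{thm}[\textbf{Main Theorem}]\label{main}
For every $0\le\gamma<1/3$, the system \eqref{EB} has a weak solution $(v,\theta)\in C^\gamma(\R\times\T^2)\times C^\gamma(\R\times\T^2)$, with bounded pressure, which vanishes for $|t|\ge2$ and satisfies $v\not\equiv0$ and $\theta\not\equiv0$. In particular, $\|\theta(t)\|_{L^p}$ is non-constant for every $1\le p\le\infty$.
\end{thm}

This is the Main Theorem of \cite{Koley}. We have made the condition $\theta\not\equiv0$ explicit, since without it the Euler flows of \cite{GR} would qualify. No result of either paper is used below.

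As in \cite{GR,Koley}, each stage of the construction has two parts. Newton steps bring the error into a form in which only one direction is active at any time, and a Nash step cancels it with shear waves whose phases are carried by the corrected velocity. The proof is shorter for three reasons.

First, the Newton step is different. In \cite{GR,Koley} one solves the linearized equations and cuts the solution off in time, and each resulting gluing error calls for a new family of waves. Here the corrector is the explicit expression \eqref{Z}, built from the average of the error along trajectories. It vanishes at both ends of its time interval, so there is nothing to glue, and the same four waves serve at every step. Their amplitudes depend on the error only through such averages. Hence we need no bound on the material derivative of the error and no mollification along the flow.

Second, the quadratic error of the corrector and its effect on the phases are fed into the next Newton step, and so become smaller than any prescribed power of a small parameter $\eps$. It then suffices to propagate a Lipschitz bound on $(v,\theta)$ and a uniform bound on the error, much as in the three-dimensional scheme of \cite{BDSV}. After rescaling each stage to unit length and time, the Newton estimates amount to counting powers of $\eps$.

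Third, we treat $(v,\theta)$ as one vector, impose no symmetry on the stress, and write every perturbation as a divergence. One identity (Lemma~\ref{perturb}) then produces all the errors, and one linear decomposition (Lemma~\ref{geom}) replaces the two geometric lemmas of \cite{Koley}. The Nash step uses neither an inverse divergence nor stationary phase.

Besides the architecture of \cite{GR}, we borrow the following ideas. Disjoint time profiles, and correctors built from primitives of their squares, are due to Cheskidov and Luo \cite{CL1,CL2}. Bru\`e, Colombo and Kumar \cite{BCK} cancel the error in time average, with a corrector that vanishes at the ends of each time interval; their average is taken at a fixed point of space. Transported phases and averaging along the flow appear in Isett's work \cite{IsettBook}, and estimates for the linearized equations at the level of potentials appear in \cite{Isett,BDSV}. Absorbing errors into the amplitudes by a finite iteration goes back to K\"all\'en's work on isometric embeddings \cite{Kallen}; see also \cite{CHI}. For other developments of the Newton--Nash method we refer to \cite{DLY,Zhao} and to \cite{MQ}, where non-symmetric stresses are also allowed.

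Section~\ref{sec:pre} fixes notation and proves the decomposition lemma. Section~\ref{sec:ind} states the main proposition and deduces Theorem~\ref{main} from it. The proposition is proved in the last three sections, which contain the preparations, the Newton steps and the Nash step.

\section{Preliminaries and Notation}\label{sec:pre}

We work on the tori $\T_L^2=\R^2/L\Z^2$, with $L\ge1$ real. The gradient $\na$ is spatial, $(\na U)_{li}=\pa_iU_l$, and we put $\eta^\perp=(-\eta_2,\eta_1)$ and $\na^\perp=(-\pa_2,\pa_1)$. Repeated indices $i,j$ are summed over $\{1,2\}$. We write $\|f\|_0$ for the supremum of $|f|$ in all its variables, and $\|f\|_N=\sum_{r\le N}\|\na^rf\|_0$. The material derivative along a field $v$ is $D_v=\pa_t+v\cdot\na$.

Except for the final limit, all functions of $(t,x)$ are \emph{piecewise smooth}: finitely many times divide the time axis into intervals, on each of which the function is smooth in $(t,x)$ up to the endpoints. Identities and bounds are understood away from these times. If such a function is continuous, then so are all its spatial derivatives. Solutions of transport equations are always taken to be continuous.

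\subsection{Singular integral operators}

Let $\Delta^{-1}$ invert the Laplacian on mean-zero functions and annihilate constants. By a \emph{Riesz operator} we mean a matrix whose entries are polynomials, with constant coefficients, in the operators $\pa_i\pa_j\Delta^{-1}$. Examples are $\QQ=\na\Delta^{-1}\div$ and the Leray projection $\PP=\mathrm{Id}-\QQ$. We use the following classical estimate; see \cite{CZ}.

\begin{prop}\label{schauder}
For $0<\sigma<1$, the operators $\pa_i\pa_j\Delta^{-1}$ are bounded on $C^\sigma(\T^2)$.
\end{prop}

\subsection{Stresses and their decomposition}

A \emph{stress} is a field $F$ of $3\times2$ matrices, with divergence $(\div F)_l=\pa_iF_{li}$ for $l=1,2,3$. A \emph{potential} is a stress whose upper $2\times2$ block is antisymmetric. We write
\[
F\sim\tilde F\qquad\text{if}\qquad \div(F-\tilde F)=(\na P,0)\ \text{ for some periodic function }P.
\]
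This relation is preserved by sums and by multiplication with functions of $t$ alone. A stress that is independent of $x$ is equivalent to $0$.

The four waves will be indexed by
\[
\Lambda=\big\{\xi=(1,r,s):\ r\in\{0,1\},\ s\in\{-1,1\}\big\}.
\]
For $\xi=(1,r,s)\in\Lambda$ and $\eta\in\R^2$, define
\[
k_\xi=(r,-1),\qquad
J_\xi=\begin{pmatrix}0&-1\\1&0\\0&-s\end{pmatrix},\qquad
E_\xi(\eta)=J_\xi\eta\otimes\eta^\perp .
\]
Then $J_\xi$ is a potential, the first two components of $J_\xi\eta$ form $\eta^\perp$, and $E_\xi(k_\xi)=(1,r,s)\otimes(1,r)$.

\begin{lem}\label{geom}
There are Riesz operators $\cT$ and $\cS_\xi$, $\xi\in\Lambda$, given by formulas independent of $L$, such that for every stress $F$ the field $\cT F$ is a potential, each $\cS_\xi F$ is a scalar, and
\[
F\sim\cT F\sim\sum_{\xi\in\Lambda}(\cS_\xi F)\,E_\xi(k_\xi).
\]
\end{lem}

\begin{proof}
Let $F^\circ$ be the upper block of $F$, and put $\psi=\Delta^{-1}\na^\perp\cdot\div F^\circ$. A curl-free periodic vector field with mean zero is a gradient. So a stress $\tilde F$ is equivalent to $F$ as soon as it has the same third row and $\na^\perp\cdot\div\tilde F^\circ=\Delta\psi$. This holds for the stress $\cT F$ with the third row of $F$ and upper block $\left(\begin{smallmatrix}0&-\psi\\ \psi&0\end{smallmatrix}\right)$, because this block has divergence $\na^\perp\psi$.

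Next, set $\cS_{(1,r,s)}F=\frac12(f_r+sh_r)$, where
\[
f_0=-4\pa_1\pa_2\Delta^{-1}\psi,\qquad f_1=(\pa_1^2-\pa_2^2)\Delta^{-1}\psi,\qquad h_0=F_{31}-F_{32},\qquad h_1=F_{32}.
\]
The stress $\tilde F=\sum_\xi(\cS_\xi F)E_\xi(k_\xi)$ has third row $h_0(1,0)+h_1(1,1)=(F_{31},F_{32})$ and upper block $\sum_rf_r\,(1,r)\otimes(1,r)$. Therefore
\[
\na^\perp\cdot\div\tilde F^\circ=-\pa_1\pa_2f_0+(\pa_1^2-\pa_2^2)f_1
=\big(4\pa_1^2\pa_2^2+(\pa_1^2-\pa_2^2)^2\big)\Delta^{-1}\psi=\Delta\psi. \qedhere
\]
\end{proof}

\section{The Induction Scheme}\label{sec:ind}

Put $U=(v,\theta)\in\R^3$, and regard $e_2$ also as the vector $(0,1,0)$. Since we shall rescale, we allow a constant $\kappa$ in front of the buoyancy. A pair $(U,R)$ is a \emph{subsolution} with buoyancy $\kappa$ if $U$ is continuous, $R$ is a stress, and for some periodic $p$ the Euler--Boussinesq--Reynolds system
\begin{equation}\label{EBR}
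\pa_tU+\div(U\otimes v)+(\na p,0)-\kappa\theta e_2=\div R,\qquad\div v=0
\end{equation}
is satisfied. The stress may jump in time, but since $U$ does not, \eqref{EBR} also holds in distributions. We may always replace $R$ by an equivalent stress.

All perturbations will be added by means of the next lemma.

\begin{lem}\label{perturb}
Let $(U,R)$ be a subsolution and $Z$ a continuous potential. Put $W=\div Z$ and $w=(W_1,W_2)$. Then
\[
\big(U+W,\ R+D_vZ+B_UZ+W\otimes w\big)
\]
is a subsolution, where
\begin{equation}\label{B}
(B_UZ)_{li}=Z_{ji}\,\pa_jU_l-Z_{lj}\,\pa_jv_i-\kappa\,(e_2)_l\,Z_{3i}.
\end{equation}
\end{lem}

\begin{proof}
Antisymmetry gives $\div w=\pa_j\pa_iZ_{ji}=0$. Hence adding $W$ to $U$ increases the left side of \eqref{EBR} by $D_vW+w\cdot\na U-\kappa W_3e_2+\div(W\otimes w)$. It remains to note that
\[
D_vW_l=\pa_i\big(D_vZ_{li}-Z_{lj}\pa_jv_i\big),\qquad
w\cdot\na U_l=\pa_i\big(Z_{ji}\pa_jU_l\big),\qquad W_3=\pa_iZ_{3i}.
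\]
The first identity uses $\div v=0$, and the second uses $Z_{ji}\pa_i\pa_jU_l=0$.
\end{proof}

\subsection{Main proposition}

We state one stage of the iteration in units where the mollification length and the time step both equal $1$.

\begin{prop}\label{stage}
For every $m\ge1$ there is $\eps_0\in(0,1)$ with the following property. Suppose that
\[
0<\eps\le\eps_0,\qquad K,L\in[1,\eps^{-m}],\qquad0\le\kappa\le\eps.
\]
Let $(U,R)$ be a subsolution on $\R\times\T_L^2$ with buoyancy $\kappa$, which vanishes for $|t|>T$ and satisfies
\begin{equation}\label{hyp}
\|\na U\|_0\le\eps,\qquad\|R\|_0\le\eps^2.
\end{equation}
Then there is a subsolution $(U^+,R^+)$ with the same $L$ and $\kappa$, which vanishes for $|t|>T+1$ and satisfies
\begin{equation}\label{concl}
\|U^+-U\|_0\le1,\qquad\|\na U^+\|_0\le K,\qquad\|R^+\|_0\le K^{-1}.
\end{equation}
\end{prop}

The bound on the product $\|\na U\|_0\|R\|_0$ grows only by the factor $\eps^{-3}$, while $K$ may be any fixed power of $1/\eps$. This product scales like a velocity cubed divided by a length, which is the source of the exponent $1/3$.

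\subsection{Proof of Theorem~\ref{main}, assuming Proposition~\ref{stage}}

We may suppose that $\gamma>0$. Fix $\beta\in(\gamma,1/3)$. For $b\in(1,2)$ put
\[
\alpha=(b-1)\big(\tfrac13-\beta\big),\qquad\omega=(\beta-\alpha)(1-\gamma)-b(1-\beta)\gamma.
\]
Since $\omega\to\beta-\gamma$ as $b\to1$, we can fix $b$ with $\omega>0$. Then $0<\alpha<\beta$. For a large number $\la_0$, define
\[
\la_q=\la_0^{b^q},\qquad\eps_q=\la_q^{-\alpha},\qquad V_q=\la_q^{\alpha-\beta},\qquad
\tau_q=(V_q\la_q)^{-1},\qquad K_q=\la_q^{2(b-1)/3}.
\]
Comparing exponents gives
\begin{equation}\label{param}
V_q\la_qK_q=\la_{q+1}^{1-\beta},\qquad V_q^2K_q^{-1}=\la_{q+1}^{-2\beta},\qquad
\tau_q\le\eps_q,\qquad1\le K_q\le\la_q=\eps_q^{-1/\alpha}.
\end{equation}
We take $\la_0$ so large that $\sum_{q\ge0}V_q\le1/2$, that $\sum_{q\ge0}\tau_q<1$, and that $\la_0^{-\alpha}$ is below the threshold given by Proposition~\ref{stage} for $m=1/\alpha$.

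We construct subsolutions $(U_q,R_q)$ on $\R\times\T^2$ with buoyancy $1$, vanishing for $|t|>1+\sum_{r<q}\tau_r$, such that
\begin{equation}\label{ind}
\|\na U_q\|_0\le\la_q^{1-\beta},\qquad\|R_q\|_0\le\la_q^{-2\beta}.
\end{equation}

\smallskip
\noindent\textbf{The first subsolution.}
Choose $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi(0)=1$, and let $\nu=2\pi\lceil\la_0^{2/3}\rceil$. Set
\[
v_0=0,\qquad\theta_0=\chi(t)\cos(\nu x_2),\qquad p_0=\nu^{-1}\chi(t)\sin(\nu x_2),\qquad
(R_0)_{32}=\nu^{-1}\chi'(t)\sin(\nu x_2),
\]
and let the other entries of $R_0$ vanish. This solves \eqref{EBR}. Since $2\beta<2/3<1-\beta$, it satisfies \eqref{ind} when $\la_0$ is large.

\smallskip
\noindent\textbf{The inductive step.}
Given $(U_q,R_q)$, the pair
\[
U(t,x)=V_q^{-1}U_q(\tau_qt,x/\la_q),\qquad R(t,x)=V_q^{-2}R_q(\tau_qt,x/\la_q)
\]
is a subsolution with $L=\la_q$ and $\kappa=\tau_q$, and it satisfies \eqref{hyp} with $\eps=\eps_q$. By \eqref{param}, Proposition~\ref{stage} applies with $K=K_q$. Undoing the scaling, we obtain a subsolution $(U_{q+1},R_{q+1})$ with the required support and with
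\[
\|U_{q+1}-U_q\|_0\le V_q,\qquad\|\na U_{q+1}\|_0\le V_q\la_qK_q,\qquad\|R_{q+1}\|_0\le V_q^2K_q^{-1}.
\]
By \eqref{param}, the last two bounds are \eqref{ind} at level $q+1$.

\smallskip
\noindent\textbf{The limit.}
Interpolation yields
\[
\sup_t\|(U_{q+1}-U_q)(t)\|_{C^\gamma(\T^2)}\le CV_q^{1-\gamma}\la_{q+1}^{(1-\beta)\gamma}=C\la_q^{-\omega}.
\]
Hence $U_q$ converges uniformly to a continuous function $U=(v,\theta)\in L^\infty_tC^\gamma_x$, which vanishes for $|t|\ge2$. As $R_q\to0$ uniformly, $U$ is a weak solution. Moreover $\theta(0,0)\ge1-\sum_qV_q\ge1/2$. If $v$ vanished identically, $\theta$ would be independent of time, which it is not.

\smallskip
\noindent\textbf{Pressure and regularity in time.}
We argue by mollification, as in \cite{BDSV}. Testing \eqref{weak} with Leray projections of arbitrary test fields gives
\[
\pa_tv=-\pa_i\PP(v_iv)+\PP(\theta e_2),\qquad\pa_t\theta=-\pa_i(v_i\theta).
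\]
Thus \eqref{EB} holds with $p=\Delta^{-1}\div\big(\theta e_2-\div(v\otimes v)\big)$. By Proposition~\ref{schauder}, $p$ is bounded and $\pa_tU=\div f+h$ with $f,h\in L^\infty_tC^\gamma_x$. So the spatial mollification $U^\ell$ of $U$ at scale $\ell\le1$ satisfies
\[
\|\pa_tU^\ell\|_0\le C\ell^{\gamma-1},\qquad\|U-U^\ell\|_0\le C\ell^\gamma.
\]
For $0<|t-t'|\le1$, the choice $\ell=|t-t'|$ gives $|U(t,x)-U(t',x)|\le C|t-t'|^\gamma$. Since $U$ is bounded, it belongs to $C^\gamma(\R\times\T^2)$. \qed

\section{Preparations for the Newton Steps}\label{sec:setup}

From now on we are in the setting of Proposition~\ref{stage}. The construction is carried out separately on each time interval between consecutive integers. After a translation we may work on $[0,1]\times\T_L^2$.

\subsection{Orders of magnitude}

For a number $A>0$, we write
\[
f=\cO(A)\qquad\text{if}\qquad\|f\|_N\le C_{N,\delta}\,\eps^{-\delta}A\quad\text{for every }N\ge0\text{ and every }\delta>0.
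\]
The constants may depend on $N$, $\delta$, $m$ and on the number of Newton steps performed, which will be fixed in terms of $m$. They never depend on $\eps$, $K$, $L$, $\kappa$, the subsolution or the time interval. Spatial derivatives preserve the class $\cO(A)$, and $\cO(A)\,\cO(A')=\cO(AA')$. The notation says nothing about time derivatives.

\begin{lem}\label{calc}
Let $\cK$ be a fixed Riesz operator, let $f=\cO(A)$, and let $v$ be a continuous divergence-free field with $\na v=\cO(\eps)$.
\begin{itemize}
\item[(a)] $\cK f=\cO(A)$.
\item[(b)] $D_v\cK f-\cK D_vf=\cO(\eps A)$.
\item[(c)] Suppose that $D_vh=Mh+f$ with a matrix $M=\cO(\eps)$, and that $h(t_0,\cdot)=\cO(A)$ for some $t_0\in[0,1]$. Then $h=\cO(A)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply Proposition~\ref{schauder} to the functions $y\mapsto(\na^rf)(t,Ly)$, $r\le N$, on $\T^2$. This gives
\[
\|\cK f\|_N\le C_{N,\sigma}L^\sigma\|f\|_{N+1}\le C_{N,\sigma}\,\eps^{-m\sigma}\|f\|_{N+1},
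\]
and $\sigma>0$ can be taken arbitrarily small.

(b) The operator $\pa_t$ commutes with $\cK$. By (a) and the Leibniz rule for commutators, it suffices to treat the operators $\pa_i\pa_j\Delta^{-1}$, which are the entries of $\QQ$. For a vector field $f$,
\[
v\cdot\na\QQ f-\QQ(v\cdot\na f)=\PP(v\cdot\na\QQ f)-\QQ(v\cdot\na\PP f)
=-\PP\big((\na v)^T\QQ f\big)-\QQ\big((\PP f)\cdot\na v\big).
\]
In the second equality we used that $v\cdot\na u+(\na v)^Tu=\na(v\cdot u)$ when $u$ is a gradient, and that $\div(v\cdot\na u)=\div(u\cdot\na v)$ when $\div u=0$. The right side is $\cO(\eps A)$ by (a).

(c) Differentiate the equation up to $N$ times in $x$ and integrate along the trajectories of $v$. The commutator of $D_v$ with a spatial derivative involves $v$ only through its derivatives, so
\[
\|h(t)\|_N\le C_N\big(\|h(t_0)\|_N+\|f\|_N\big)+C_N\big(\|\na v\|_N+\|M\|_N\big)\Big|\int_{t_0}^t\|h(t')\|_N\,dt'\Big|.
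\]
The factor $\|\na v\|_N+\|M\|_N$ is bounded independently of $\eps$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\subsection{Mollification}

Fix a smooth probability density $\rho$ supported in the unit ball of $\R^2$. Convolving \eqref{EBR} in space shows that
\[
\bar U=(\bar v,\bar\theta)=U*\rho,\qquad\bar R=R*\rho+\bar U\otimes\bar v-(U\otimes v)*\rho
\]
is a subsolution on $\R\times\T^2_L$, vanishing for $|t|>T$. As in \cite{CET}, the commutator is quadratic in the increments of $U$:
\[
\big((U\otimes v)*\rho-\bar U\otimes\bar v\big)(x)=\frac12\iint\rho(x-y)\rho(x-z)\,\big(U(y)-U(z)\big)\otimes\big(v(y)-v(z)\big)\,dy\,dz.
\]
Only points with $|y-z|\le2$ contribute, and derivatives in $x$ fall on $\rho$. Hence \eqref{hyp} implies
\begin{equation}\label{moll}
\|\bar U-U\|_0\le\eps,\qquad\na\bar U=\cO(\eps),\qquad\bar R=\cO(\eps^2).
\end{equation}

\subsection{Phases and time profiles}

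Let $v$ be a continuous divergence-free field with $\na v=\cO(\eps)$. Its \emph{phases} $\phi_\xi$, $\xi\in\Lambda$, are defined on $[0,1]\times\R^2$ by
\[
D_v\phi_\xi=0,\qquad\phi_\xi(0,x)=k_\xi\cdot x.
\]
The function $\phi_\xi-k_\xi\cdot x$ is $L$-periodic. Its gradient $h$ solves $D_vh=-(\na v)^Th-(\na v)^Tk_\xi$ with $h(0)=0$, so Lemma~\ref{calc}(c) gives
\begin{equation}\label{phase}
\na\phi_\xi-k_\xi=\cO(\eps),\qquad\text{and hence}\qquad E_\xi(\na\phi_\xi)-E_\xi(k_\xi)=\cO(\eps).
\end{equation}

Fix once and for all four functions $g_\xi\in C_c^\infty((0,1))$ with pairwise disjoint supports and $\int_0^1g_\xi^2=1$. The primitives
\[
G_\xi(t)=\int_0^t\big(g_\xi^2(t')-1\big)\,dt'
\]
vanish at $t=0$ and at $t=1$. For a family $c=(c_\xi)_{\xi\in\Lambda}$ of scalar functions, put
\begin{equation}\label{S}
S[v,c]=\sum_{\xi\in\Lambda}g_\xi^2(t)\,(\eps+c_\xi)\,E_\xi(\na\phi_\xi).
\end{equation}
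This is the mean flux that the four waves of Section~\ref{sec:nash} will produce. The constant $\eps$ is there to keep the coefficients positive.

\section{The Newton Iteration}\label{sec:newton}

We now correct $\bar U$ inside the time interval until its stress takes the form $-S[v,c]$, up to an arbitrarily high power of $\eps$.

\begin{prop}\label{newton}
For every integer $n\ge2$ there are, on $[0,1]\times\T_L^2$, a field $U_n=(v_n,\theta_n)$, a family $c_n=(c_{n,\xi})_{\xi\in\Lambda}$ of continuous functions and a stress $F_n$ such that:
\begin{itemize}
\item[(a)] $U_n=\bar U$ at $t=0$ and at $t=1$;
\item[(b)] $U_n-\bar U$, $c_n$ and $D_{v_n}c_n$ are $\cO(\eps^2)$;
\item[(c)] $\big(U_n,\ F_n-S[v_n,c_n]\big)$ is a subsolution, and $F_n=\cO(\eps^n)$.
\end{itemize}
\end{prop}

Note that (b) and \eqref{moll} give $\na U_n=\cO(\eps)$. Thus Lemma~\ref{calc} and \eqref{phase} apply to $v_n$. Since $\kappa\le\eps$, the coefficients of $B_{U_n}$ in \eqref{B} are also $\cO(\eps)$.

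\begin{proof}
For $n=2$, take $U_2=\bar U$, $c_2=0$ and
\[
F_2=\bar R+\eps\sum_\xi g_\xi^2\big(E_\xi(\na\phi_\xi)-E_\xi(k_\xi)\big),
\]
where the $\phi_\xi$ are the phases of $\bar v$. Then $F_2=\cO(\eps^2)$ by \eqref{moll} and \eqref{phase}. Also $F_2-S[\bar v,0]\sim\bar R$, since the difference is independent of $x$.

Suppose that the statement holds for some $n\ge2$. Write $c=c_n$ and $D=D_{v_n}$, and let $\phi_\xi$ now denote the phases of $v_n$. Put $F=\cT F_n$. By Lemmas~\ref{geom} and \ref{calc}(a), $F$ is a potential, $F\sim F_n$ and $F=\cO(\eps^n)$.

\smallskip
\noindent\textbf{Averaging along trajectories.}
Define $Y$, and then $\bar F$, by
\[
DY=F,\quad Y|_{t=0}=0,\qquad\qquad D\bar F=0,\quad\bar F|_{t=1}=Y|_{t=1}.
\]
Thus $\bar F(t,x)$ is the average of $F$ over the trajectory through $(t,x)$. The equations act entry by entry, so $Y$ and $\bar F$ are continuous potentials. Both are $\cO(\eps^n)$ by Lemma~\ref{calc}(c). Set
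\[
d_\xi=\cS_\xi\bar F,\qquad H_\xi=\cT\big(d_\xi E_\xi(k_\xi)\big).
\]
By Lemma~\ref{geom}, each $H_\xi$ is a potential and
\begin{equation}\label{H}
H_\xi\sim d_\xi E_\xi(k_\xi),\qquad\sum_\xi H_\xi\sim\bar F.
\end{equation}
Both $d_\xi$ and $H_\xi$ are obtained by applying Riesz operators to $\bar F$, and $D\bar F=0$. They are therefore continuous, and parts (a) and (b) of Lemma~\ref{calc} give
\begin{equation}\label{dH}
d_\xi,\ H_\xi=\cO(\eps^n),\qquad Dd_\xi,\ DH_\xi=\cO(\eps^{n+1}).
\end{equation}

\smallskip
\noindent\textbf{The corrector.}
Define
\begin{equation}\label{Z}
Z=t\bar F-Y+\sum_\xi G_\xi(t)H_\xi.
\end{equation}
This is a continuous potential, it is $\cO(\eps^n)$, and it vanishes at $t=0$ and at $t=1$. With $W=\div Z$ and $w=(W_1,W_2)$, put
\[
U_{n+1}=U_n+W,\qquad c_{n+1,\xi}=c_\xi-d_\xi.
\]
Then (a) holds at level $n+1$. So does (b), by \eqref{dH}, the bound $W=\cO(\eps^n)$ and the identity
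\[
D_{v_{n+1}}c_{n+1,\xi}=Dc_\xi-Dd_\xi+w\cdot\na c_{n+1,\xi}.
\]
Let $\tilde\phi_\xi$ be the phases of $v_{n+1}$. The periodic function $\tilde\phi_\xi-\phi_\xi$ vanishes at $t=0$ and satisfies $D_{v_{n+1}}(\tilde\phi_\xi-\phi_\xi)=-w\cdot\na\phi_\xi=\cO(\eps^n)$. By Lemma~\ref{calc}(c) it is $\cO(\eps^n)$. Since $E_\xi$ is quadratic, it follows that
\begin{equation}\label{stab}
E_\xi(\na\tilde\phi_\xi)-E_\xi(\na\phi_\xi)=\cO(\eps^n).
\end{equation}

\smallskip
\noindent\textbf{The new error.}
Differentiating \eqref{Z}, and then using \eqref{H}, we find
\[
F+DZ=\bar F+\sum_\xi(g_\xi^2-1)H_\xi+\sum_\xi G_\xi\,DH_\xi
\ \sim\ \sum_\xi g_\xi^2\,d_\xi E_\xi(k_\xi)+\sum_\xi G_\xi\,DH_\xi.
\]
By Lemma~\ref{perturb}, $U_{n+1}$ therefore forms a subsolution with the stress
\[
-S[v_n,c]+\sum_\xi g_\xi^2\,d_\xi E_\xi(k_\xi)+\sum_\xi G_\xi\,DH_\xi+B_{U_n}Z+W\otimes w.
\]
By \eqref{S}, this stress equals $F_{n+1}-S[v_{n+1},c_{n+1}]$, where
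\begin{align*}
F_{n+1}={}&\sum_\xi g_\xi^2\,(\eps+c_\xi)\big(E_\xi(\na\tilde\phi_\xi)-E_\xi(\na\phi_\xi)\big)
+\sum_\xi g_\xi^2\,d_\xi\big(E_\xi(k_\xi)-E_\xi(\na\tilde\phi_\xi)\big)\\
&+\sum_\xi G_\xi\,DH_\xi+B_{U_n}Z+W\otimes w.
\end{align*}
The first sum is $\cO(\eps)\,\cO(\eps^n)$ by \eqref{stab}. The second is $\cO(\eps^n)\,\cO(\eps)$ by \eqref{dH} and \eqref{phase}. The third is $\cO(\eps^{n+1})$ by \eqref{dH}. Finally, $B_{U_n}Z=\cO(\eps^{n+1})$ and $W\otimes w=\cO(\eps^{2n})$. Hence $F_{n+1}=\cO(\eps^{n+1})$, which proves (c).
\end{proof}

\section{The Nash Step}\label{sec:nash}

Apply Proposition~\ref{newton} with $n=\lceil m\rceil+2$. Write again $c=c_n$ and $D=D_{v_n}$, and let $\phi_\xi$ be the phases of $v_n$. In this section, $C$ denotes constants that depend only on $m$. Since $K\le\eps^{-m}$,
\begin{equation}\label{Fn}
\|F_n\|_0\le C\eps^{n-1}\le C\eps K^{-1}.
\end{equation}

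\subsection{The perturbation}

The function $c_\xi/\eps$ is $\cO(\eps)$. For small $\eps_0$ it is therefore at most $1/2$ in absolute value, and the chain rule gives $(1+c_\xi/\eps)^{\pm1/2}=\cO(1)$. We define the amplitudes
\[
a_\xi=g_\xi\sqrt{2(\eps+c_\xi)},\qquad\text{so that}\qquad
Da_\xi=g_\xi'\sqrt{2(\eps+c_\xi)}+\frac{g_\xi\,Dc_\xi}{\sqrt{2(\eps+c_\xi)}}.
\]
By Proposition~\ref{newton}(b) and \eqref{phase},
\begin{equation}\label{amp}
a_\xi,\ Da_\xi=\cO(\eps^{1/2}),\qquad\na\phi_\xi=\cO(1).
\end{equation}

As $K,L\ge1$, there is $\mu\in[K,8K]$ with $\mu L\in2\pi\Z$. Because $k_\xi\in\Z^2$, the functions $e^{i\mu\phi_\xi}$ are then $L$-periodic. Consider the continuous potential
\[
Z=\frac1\mu\sum_\xi a_\xi\sin(\mu\phi_\xi)\,J_\xi,
\]
which vanishes near $t=0$ and $t=1$. Its divergence is $W=W^{(p)}+W^{(c)}$, where
\[
W^{(p)}=\sum_\xi a_\xi\cos(\mu\phi_\xi)\,J_\xi\na\phi_\xi,\qquad
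W^{(c)}=\frac1\mu\sum_\xi\sin(\mu\phi_\xi)\,J_\xi\na a_\xi.
\]
We denote the first two components of these fields by $w$, $w^{(p)}$ and $w^{(c)}$, and we set $U^+=U_n+W$. Since $D\phi_\xi=0$,
\[
DZ=\frac1\mu\sum_\xi(Da_\xi)\sin(\mu\phi_\xi)\,J_\xi.
\]
A quantity that is $\cO(\eps^{1/2})$ is bounded by $C\eps^{1/3}$. So these formulas and \eqref{amp} yield
\begin{equation}\label{W}
\|W^{(p)}\|_0+\|W\|_0+K^{-1}\|\na W\|_0\le C\eps^{1/3},\qquad
\|Z\|_0+\|DZ\|_0+\|W^{(c)}\|_0\le C\eps^{1/3}K^{-1}.
\end{equation}

\subsection{The new stress}

The $g_\xi$ have disjoint supports, so different waves do not interact. Put $A_\xi=a_\xi^2J_\xi\na\phi_\xi$, which is $\cO(\eps)$. From $2\cos^2y=1+\cos2y$ and \eqref{S} we obtain
\[
W^{(p)}\otimes w^{(p)}=\sum_\xi a_\xi^2\cos^2(\mu\phi_\xi)\,E_\xi(\na\phi_\xi)
=S[v_n,c]+\frac1{4\mu}\sum_\xi A_\xi\otimes\na^\perp\big(\sin(2\mu\phi_\xi)\big).
\]
For an $\R^3$-valued field $A$, let $\na^\perp A$ be the stress with rows $\na^\perp A_l$. It is divergence-free. Hence $A\otimes\na^\perp h+h\na^\perp A=\na^\perp(hA)\sim0$ for every scalar $h$, and so
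\[
W^{(p)}\otimes w^{(p)}-S[v_n,c]\ \sim\ R_O:=-\frac1{4\mu}\sum_\xi\sin(2\mu\phi_\xi)\,\na^\perp A_\xi,
\qquad\|R_O\|_0\le C\eps^{1/3}K^{-1}.
\]
By Proposition~\ref{newton}(c) and Lemma~\ref{perturb}, $(U^+,R^+)$ is a subsolution on $[0,1]\times\T_L^2$ with
\[
R^+=F_n+DZ+B_{U_n}Z+W^{(p)}\otimes w^{(c)}+W^{(c)}\otimes w+R_O.
\]

\subsection{Proof of Proposition~\ref{stage}}

By \eqref{Fn}, \eqref{W} and the bound on $R_O$, each term of $R^+$ is at most $C\eps^{1/3}K^{-1}$ in absolute value. Moreover $U^+=\bar U+(U_n-\bar U)+W$, and the three summands are controlled by \eqref{moll}, Proposition~\ref{newton}(b) and \eqref{W}. Altogether,
\[
\|U^+-U\|_0\le C\eps^{1/3},\qquad\|\na U^+\|_0\le C\eps^{1/3}K,\qquad\|R^+\|_0\le C\eps^{1/3}K^{-1}.
\]
This gives \eqref{concl} on $[0,1]$, provided that $\eps_0$ is small in terms of $m$.

We perform this construction on each of the finitely many intervals $[j,j+1]$, $j\in\Z$, that meet $[-T,T]$. Elsewhere $U$ vanishes, and we put $(U^+,R^+)=(\bar U,\bar R)=(0,0)$. By Proposition~\ref{newton}(a) and the choice of the $g_\xi$, the field $U^+$ equals $\bar U$ at every integer time, from both sides. It is therefore continuous, and $(U^+,R^+)$ is a subsolution on $\R\times\T_L^2$. It satisfies \eqref{concl} and vanishes for $|t|>T+1$. This proves Proposition~\ref{stage}, and with it Theorem~\ref{main}. \qed

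\end{document}
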